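\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{algo}{Algorithm}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{Pr}
\DeclareMathOperator{\Reg}{Reg}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\allowdisplaybreaks

\begin{document}

\title[Horizon-free regret for linear MDPs]{The minimax exponent of horizon-free regret in linear Markov decision processes}
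\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponent of the dimension in the horizon-free regret of time-homogeneous linear Markov decision processes (MDPs). Suppose that there are $d$ features and $K$ episodes of length $H$, and that each episode yields a total reward of at most one. The best known regret bound that is polylogarithmic in $H$ is $\widetilde O(d^{5.5}\sqrt K+d^{6.5})$, whereas the lower bound is of order $d\sqrt K$. We first give an optimistic algorithm with regret $\widetilde O(d^2\sqrt K)$. We then refine it to obtain $\widetilde O(d^{1+\gamma}\sqrt K+d^{28})$ for every fixed $\gamma>0$. Hence the minimax exponent is one, as it is for linear bandits. The proofs combine a self-normalized martingale inequality with a new multiscale bound on the quadratic variation of value functions along a trajectory. Our results are statistical, and the algorithms are not computationally efficient.
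\end{abstract}

\maketitle

\section{Introduction}

Since \cite{JA18} asked whether a long planning horizon makes reinforcement learning harder, much work has sought regret bounds that grow at most polylogarithmically in the horizon $H$ when the dynamics are time-homogeneous and the total reward of an episode is at most one. We call such bounds horizon-free. For tabular MDPs they exist \citep{WDYK20}, and their leading term can match that of contextual bandits \citep{ZJD21,ZZFD26}. For linear mixture MDPs, whose whole transition kernel has only $d$ unknown parameters, \cite{ZG22} obtain the optimal leading term $\widetilde O(d\sqrt K)$ over $K$ episodes.

Far less is known for the linear MDPs of \cite{JYWJ20}, where the kernel has rank at most $d$ but arbitrarily many parameters. \cite{AJZ23} and \cite{HZZG23} obtain the leading term $\widetilde O(d\sqrt{HK})$, which is optimal when the dynamics may change within an episode. \cite{AJZ23} ask whether the horizon can be removed from this term for time-homogeneous dynamics. \cite{ZLCD24} remove it at a high price in the dimension: their bound is $\widetilde O(d^{5.5}\sqrt K+d^{6.5})$. To our knowledge this is still the best horizon-free bound in the literature; see also the recent review in \cite{ZDHZJG26}. The lower bound, inherited from linear bandits, is $\Omega(d\sqrt K)$. The correct exponent of $d$ has thus been known only to lie in $[1,5.5]$.

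We prove that this exponent equals one. The argument has three parts.

First, we construct confidence sets whose radii are observed quadratic variations. Our starting point is a device that \cite{KFK22} use for nonparametric time series regression. They apply a self-normalized exponential inequality for martingale differences to each element of a covering, and then absorb the random normalizer into the quantity to be bounded. This step needs neither mixing nor symmetric noise, so it remains valid for controlled processes. Together with the layered regression of \cite{ZHZZG23}, it gives regret $\widetilde O(d^2\sqrt K)$ without any estimation of variances (Theorem \ref{thm:basic}).

Second, we bound the quadratic variation of value functions at times other than their own (Lemma \ref{lem:transport}). To avoid a power of $H$, the value function for one remaining horizon must be regressed on data collected at other remaining horizons. On such data its quadratic variation is only known to be of order $d$ per episode. We show that it is much smaller on average over the remaining horizon, provided that the data are spread evenly over time at each of several scales. A simple online rule divides the data into a few groups that have this property (Lemma \ref{lem:rank}).

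Third, we remove the covering number from the leading term by means of a reference model that is independent of the data to which it is applied. The resulting regret is $\widetilde O(d^{1+\gamma}\sqrt K+d^{28})$ for each fixed $\gamma>0$ (Theorem \ref{thm:main}), which identifies the minimax exponent (Theorem \ref{thm:exponent}). The power of the logarithm grows as $\gamma\to0$, and we do not settle the endpoint $\gamma=0$.

Section \ref{sec:setting} describes the model. Section \ref{sec:main} presents the two algorithms and their regret bounds, Section \ref{sec:minimax} treats minimax optimality, and Section \ref{sec:conclusion} lists remaining questions. Appendix \ref{app:main} proves the regret bounds from the auxiliary lemmas of Appendix \ref{app:aux}. Appendix \ref{app:minimax} contains the proofs for Section \ref{sec:minimax}, and Appendix \ref{app:tools} collects general tools.

\subsection{Notations}
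We write $a\vee b$ and $a\wedge b$ for the maximum and minimum, and $a_+=a\vee0$. The Euclidean norm is $|\cdot|$, and $\|v\|_\Lambda^2=v^\top\Lambda v$. Throughout, $d,K\geq2$, the failure probability is $\delta\in(0,1/2)$, and
\[
T=KH,\qquad \iota=4\log(2dT/\delta),\qquad L=d\iota .
\]
The letter $C$ denotes universal constants, and $a\lesssim b$ means $a\leq Cb$. The symbol $\widetilde O$ hides powers of $\iota$.

\section{Settings}\label{sec:setting}

Let $\mathcal S$ and $\mathcal A$ be finite sets of states and actions. Their sizes do not enter any bound. The learner knows a feature map $\phi:\mathcal S\times\mathcal A\to\mathbb R^d$ with $|\phi|\leq1$. A \emph{model} is a pair $M=(\mu_M,\theta_M)\in\mathbb R^{\mathcal S\times d}\times\mathbb R^d$ such that, for all $z=(s,a)$ and $f\in\mathbb R^{\mathcal S}$, the vector $P_M(\cdot\mid z):=\mu_M\phi(z)$ is a probability vector and
\[
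r_M(z):=\phi(z)^\top\theta_M\in[0,1],\qquad |\theta_M|\leq\sqrt d,\qquad |\mu_M^\top f|\leq\sqrt d\,\|f\|_\infty .
\]
Thus $P_Mf(z)=\phi(z)^\top\mu_M^\top f$. Let $\cM$ be the compact set of all models.

Episode $k$ begins at a state $x_k$ and consists of $H$ transitions. In transition $j$ the learner is at state $s_j$ and chooses an action $a_j$. It then observes a reward $r_j\in[0,1]$ and the next state $s_j^+$, whose joint law given the past depends only on $z_j=(s_j,a_j)$. We write $\phi_j=\phi(z_j)$.

\begin{assumption}\label{ass}
\begin{enumerate}[label=(\roman*)]
\item There is an unknown $M^*\in\cM$ such that $s_j^+$ has conditional law $P_{M^*}(\cdot\mid z_j)$ and $r_j$ has conditional mean $r_{M^*}(z_j)$. We write $P=P_{M^*}$ and $r=r_{M^*}$.
\item Under every policy, the rewards of an episode sum to at most one almost surely.
\item The initial states $x_1,\dots,x_K$ are arbitrary but fixed in advance. The learner sees $x_k$ when episode $k$ begins.
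\end{enumerate}
\end{assumption}

Conditions (i) and (ii) are those of \cite{ZLCD24}. By conditioning, (iii) covers initial states drawn independently from an unknown distribution. Let $V^\pi(x)$ be the expected total reward of a possibly history-dependent policy $\pi$ started at $x$. If $\pi_k$ is the policy of episode $k$, the regret is
\[
\Reg(K)=\sum_{k=1}^K\Big(\sup_\pi V^\pi(x_k)-V^{\pi_k}(x_k)\Big).
\]

\begin{example}[Latent regimes]
Let $\phi(z)$ be a probability vector over $d$ regimes. Each regime has an unknown mean reward and an unknown distribution of the next state. Then (i) holds, although the kernel has $d(|\mathcal S|-1)$ free parameters. Tabular MDPs are the case in which every $\phi(z)$ is a coordinate vector.
\end{example}

\begin{example}[Linear bandits]
Suppose that the first action yields a reward with linear mean and leads to an absorbing state without rewards. This is a linear bandit for every value of $H$.
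\end{example}

\section{Main results}\label{sec:main}

We introduce the regression scheme first and then give the two algorithms. All choices below are made by fixed measurable rules. If a set of candidate models is ever empty, the learner acts arbitrarily from then on.

\subsection{Value functions and layered regression}\label{subsec:stack}

Let $\cV_0$ be the class of functions
\[
s\mapsto 0\vee\Big(1\wedge\max_a\big\{|\phi(s,a)^\top y|+\phi(s,a)^\top\tilde y\big\}\Big),\qquad |y|\vee|\tilde y|\leq2\sqrt d .
\]
Put $\cV=\{g\vee\tilde g:g,\tilde g\in\cV_0\}$ and $\cF=\{V-\tilde V:V,\tilde V\in\cV\}$, so that $\cV_0\subset\cV\subset\cF$. For $M\in\cM$, $|y|\leq2\sqrt d$ and $g\in\cV_0$, define $W_n=W_n^M[y,g]$ for all $n\geq0$ by
\begin{equation}\label{eq:W}
W_0=g,\qquad W_{n+1}(s)=g(s)\vee\Big(1\wedge\max_a\big\{|\phi(s,a)^\top y|+P_MW_n(s,a)\big\}\Big).
\end{equation}
This is the truncated value of collecting the reward $|\phi^\top y|$ for at most $n$ steps and receiving $g$ on stopping. We have $W_n\in\cV$, and $W_n\in\cV_0$ when $g=0$. Set $V_n^M=W_n^M[\theta_M,0]$. By Assumption \ref{ass}(ii), the truncation is inactive for $M^*$ along every possible trajectory, so $V_H^{M^*}(x_k)=\sup_\pi V^\pi(x_k)$. The \emph{greedy policy} of $M$ maximizes $r_M+P_MV_n^M$ when $n$ further transitions follow the current one.

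A \emph{stack} is a data set divided into layers $D_1,\dots,D_{\ell_*+1}$, where $\ell_*=\lceil\log_2T\rceil$. Layer $\ell\leq\ell_*$ carries the matrix
\[
\Lambda_\ell=2^{-\ell}d^{-1}I_d+\sum_{j\in D_\ell}\omega_j^2\phi_j\phi_j^\top .
\]
A new transition $j$ is placed in the first layer $\ell\leq\ell_*$ with $\|\phi_j\|^2_{\Lambda_\ell^{-1}}>2^{-\ell}$. Its weight $\omega_j\in(0,1)$ is chosen so that $\|\omega_j\phi_j\|^2_{\Lambda_\ell^{-1}}=2^{-\ell}$ before the update. If there is no such layer, $j$ is placed in $D_{\ell_*+1}$. We denote its layer by $\ell(j)$. This construction is due to \cite{ZHZZG23}. For a set $D$ of transitions, the quadratic variation of $f$ is
\[
Q_D(f)=\sum_{j\in D}\big(f(s_j^+)-f(s_j)\big)^2 .
\]

\begin{definition}\label{def:compatible}
Let $C_0$ be a sufficiently large universal constant and let $u\geq1$. A model $M$ is \emph{$u$-compatible with $f$} on a stack if, for every $\ell\leq\ell_*$,
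\begin{equation}\label{eq:compatible}
\Big\|\mu_M^\top f-\Lambda_\ell^{-1}\sum_{j\in D_\ell}\omega_j^2\phi_jf(s_j^+)\Big\|_{\Lambda_\ell}\leq C_02^{-\ell/2}\sqrt{u\,(Q_{D_\ell}(f)+u)} .
\end{equation}
It is \emph{compatible with the rewards} if the same holds for $u=\iota$ with $\theta_M$, $r_j$ and $\sum_{j\in D_\ell}r_j^2$ in place of $\mu_M^\top f$, $f(s_j^+)$ and $Q_{D_\ell}(f)$. It \emph{fits} the stack if it is compatible with the rewards and $L$-compatible with every $f\in\cF$.
\end{definition}

\subsection{The basic algorithm}\label{subsec:basic}

Divide the nonnegative integers into the \emph{blocks} $B_b=\{2^b-1,\dots,2^{b+1}-2\}$. Only blocks with $2^b\leq H$ will be used. A \emph{run} of length $n$ begins at a time when at least $n$ transitions of an episode remain. Its successive transitions receive the \emph{indices} $n-1,n-2,\dots,0$, and it may be stopped early. Whether a transition belongs to a run, and with which index, is always decided before its outcome is seen.

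A \emph{run system} has one stack for each block. It stores each transition of each run that it receives in the stack of the block containing its index. Its confidence set $\cC_k$ consists of the models that fit all of its stacks at the start of each of the episodes $1,\dots,k$. In particular, $\cC_{k+1}\subset\cC_k$. Let $\cY_{k,b}$ be the set of all vectors
\[
\theta_M-\theta_{\tilde M}\qquad\text{and}\qquad(\mu_M-\mu_{\tilde M})^\top W_n^M[y,g],
\]
where $M,\tilde M\in\cC_k$, $n\geq2^b-1$, $|y|\leq2\sqrt d$ and $g\in\cV_0$. These vectors have norm at most $2\sqrt d$, and $\cY_{k,b}$ decreases in $b$. The \emph{width} of a transition $j$ of episode $k$ with index in $B_b$ is
\[
w_j=\sup_{y\in\cY_{k,b}}|\phi_j^\top y| .
\]

\begin{algo}\label{alg:basic}
In episode $k$, choose $M_k\in\cC_k$ to maximize $V_H^M(x_k)$ and follow its greedy policy. Store the episode as a run of length $H$.
\end{algo}

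\begin{theorem}\label{thm:basic}
Under Assumption \ref{ass}, Algorithm \ref{alg:basic} satisfies $\Reg(K)\lesssim\iota^6d^2\sqrt K$ with probability at least $1-\delta$. The same is true if the initial states are chosen adaptively.
\end{theorem}

Theorem \ref{thm:basic} lowers the exponent in \cite{ZLCD24} from $5.5$ to $2$ and has no additive term. We take from that paper the optimism over models, the dyadic blocks and the increment bound in Lemma \ref{lem:increment}. The gain comes from using weights that do not depend on the function being regressed. Two factors $\sqrt d$ still separate the theorem from the lower bound. One is due to the covering number of $\cF$. The other arises because the quadratic variation of a value function on a block is bounded by about $d$ per episode.

\subsection{The algorithm with a reference model}\label{subsec:main}

Fix an integer $m\geq1$ and put
\begin{equation}\label{eq:param}
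R=2^{\lceil(3/m)\log_2d\rceil},\quad N=R^m,\quad \eta=\frac1{dN^2},\quad\varepsilon=\frac1{(dN)^3},\quad\Gamma=\iota^{m+2},\quad p_\ell=2^\ell d\iota .
\end{equation}
Then $R\leq2d^{3/m}$ and $d^3\leq N\leq2^md^3$. For $i=0,\dots,m$, cut $B_b$ into consecutive \emph{level-$i$ intervals} of length $h_i=1\vee2^bR^{-i}$. For $i<m$, each is a union of at most $R$ intervals of the next level. The level-$m$ intervals are called \emph{windows}, and a block has at most $N$ of them.

A \emph{level-$i$ node} is a pair consisting of an episode and a level-$i$ interval. Nodes of different levels are regarded as distinct. Through its episode and its index, a transition belongs to one node of each level. Every node has an integer \emph{rank}, initially zero. There is a \emph{rank stack} for each block $b$ and each vector of ranks $(c_0,\dots,c_m)$. To store a transition $j$ \emph{by rank} means the following. We put it into the stack given by its block and the current ranks of its $m+1$ nodes. Then, for each $i$, we raise the rank $c_i$ of its level-$i$ node by one if that node now has
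\begin{equation}\label{eq:quota}
\kappa(c_i,\ell(j))\quad\text{transitions in layer $\ell(j)$ of this stack, where}\quad\kappa(c,\ell)=\lceil2\Gamma p_\ell2^c/T\rceil .
\end{equation}

Besides the rank stacks, the algorithm keeps a \emph{block stack} for each block and a \emph{window stack} for each window. It also keeps two run systems, I and II. From now on $\cC_k$, $\cY_{k,b}$ and $w_j$ refer to system I, and $\cC_k^{\rm II}$ and $w_j^{\rm II}$ to system II.

\begin{algo}\label{alg:main}
Episode $k$ is \emph{exploratory} if there are a block $b$, a vector $y\in\cY_{k,b}$ and a model $M\in\cC_k$ such that
\begin{equation}\label{eq:test}
W^M_{H-2^b}[0,g](x_k)>\varepsilon,\qquad\text{where } g=W^M_{2^b}[y,0].
\end{equation}
Otherwise it is \emph{ordinary}.

\smallskip
\noindent\emph{Exploratory episode.} Fix such a triple $(b,y,M)$. Begin a run of length $H-2^b$, taking the maximizing actions in \eqref{eq:W} for $W^M[0,g]$. Stop it as soon as $W_n^M[0,g](s)=g(s)$, where $s$ is the current state and $n$ is the number of steps left in the run. Then make a run of length $2^b$, taking the maximizing actions for $W^M[y,0]$. Store both runs in system I, and finish the episode with a fixed action.

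\smallskip
\noindent\emph{Ordinary episode.}
\begin{enumerate}[label=(\arabic*)]
\item Using only the data of system I, choose a reference model $M_k^\circ\in\cC_k$. Put $U_n^k=V_n^{M_k^\circ}$.
\item Consider the models in $\cC_k\cap\cC_k^{\rm II}$ that fit all block and window stacks and are $\iota$-compatible with $U_0^k,\dots,U_{2H}^k$ on all rank stacks. Among them, let $M_k$ maximize $V_H^M(x_k)$. Follow its greedy policy, and give the transitions the indices $H-1,\dots,0$.
\item Call a transition $j$ with index $n$ \emph{safe} if all earlier transitions of the episode are safe and
\begin{enumerate}[label=(S\arabic*)]
\item $|V_{n'}^M(s_j)-V_{n'}^{\tilde M}(s_j)|\leq\eta$ for all $n'\leq n+1$ and $M,\tilde M\in\cC_k$;
\item the widths of the transitions of this episode, up to and including $j$, sum to at most one.
\end{enumerate}
Store each safe transition in its block stack, in its window stack, and by rank. Store the remaining transitions, if there are any, as one run in system II.
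\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold. There is a universal constant $C$ such that, for every integer $m\geq1$, Algorithm \ref{alg:main} satisfies
\[
\Reg(K)\leq\iota^{Cm}\Big(d^{\,1+\frac3{2m}}\sqrt K+d^{28}\Big)
\]
with probability at least $1-\delta$.
\end{theorem}

Splitting a value function into a reference and a small remainder is a familiar way to keep a covering number out of the leading term \citep{ZZJ20,AJZ23,HZZG23}. The last two papers use the optimal value function as the reference. Here we evaluate value functions at states visited at other times, and for a longer remaining horizon the learner need not know these values even roughly. We therefore use a random reference, produced by an exploration process that never looks at the ordinary episodes. The test \eqref{eq:test} is in the spirit of the explore-or-exploit rule of \cite{KS02}.

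The rank stacks remove the second factor $\sqrt d$. Their analysis rests on a potential argument that uses the monotonicity of $V_n^M$ in $n$. \cite{ZZFD26} use this monotonicity, with a different potential, for tabular MDPs. The rank rule can be seen as an online analogue of the reduction to trees with uniform branching in \cite{Bo10}.

\begin{remark}[Choice of $m$]
With $m=\lceil\sqrt{\log d/\log\iota}\,\rceil$, the leading term in Theorem \ref{thm:main} is at most $\iota^{C}\exp(C\sqrt{\log d\,\log\iota})\,d\sqrt K$. We have not optimized the additive term. For small $K$, Theorem \ref{thm:basic} gives the better bound.
\end{remark}

\section{Minimax optimality}\label{sec:minimax}

For a given triple $(\mathcal S,\mathcal A,\phi)$, consider the smallest worst-case expected regret that an algorithm can achieve under Assumption \ref{ass}. Let $\mathcal R(d,H,K)$ be its supremum over all triples of dimension $d$. The following is the classical lower bound for linear bandits \citep[cf.][]{DHK08,LS20}. We include a proof to check that it fits our normalization.

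\begin{proposition}\label{prop:lower}
If $d\geq3$ and $K\geq d^2$, then $\mathcal R(d,H,K)\geq(d-2)\sqrt K/16$ for every $H\geq1$.
\end{proposition}

Call $\beta$ a \emph{horizon-free exponent} if there is a constant $C_\beta\geq1$ such that
\[
\mathcal R(d,H,K)\leq\big(d^\beta\sqrt K+d^{C_\beta}\big)\log^{C_\beta}(2dKH)\qquad\text{for all }d,K\geq2\text{ and }H\geq1 .
\]

\begin{theorem}\label{thm:exponent}
Every $\beta>1$ is a horizon-free exponent, and no $\beta<1$ is.
\end{theorem}

Thus, once $K$ exceeds a fixed power of $d$, a time-homogeneous linear MDP is no harder than a linear bandit, up to logarithms and an arbitrarily small power of $d$.

\section{Concluding remarks}\label{sec:conclusion}

We have shown that the minimax exponent of the dimension in the horizon-free regret of linear MDPs is one. Several questions remain. We do not know whether $\beta=1$ is itself a horizon-free exponent. In our proof the loss comes from balancing the branching number $R$ against the number of rank stacks. It is also open whether the same leading term can be reached in polynomial time, with a small additive term, or against adaptively chosen initial states.

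\appendix

\section{Proofs for Section \ref{sec:main}}\label{app:main}

We work on the event $\cE$ of Lemma \ref{lem:event}, on which $M^*$ satisfies every constraint imposed by the algorithm. Suppose that episode $k$ follows the greedy policy of $M_k$. For a transition $j$ of this episode with index $n$, put
\[
e_j=|r_{M_k}(z_j)-r(z_j)|+|(P_{M_k}-P)V_n^{M_k}(z_j)| .
\]
Then $V_{n+1}^{M_k}(s_j)\leq r(z_j)+e_j+PV_n^{M_k}(z_j)$. If $M^*$ is a candidate in episode $k$, we also have $V_H^{M^*}(x_k)\leq V_H^{M_k}(x_k)$. By Lemma \ref{lem:clip}, the regret of the episode is then at most twice the conditional expectation of $1\wedge\sum_je_j$ given the earlier episodes. Hence \eqref{eq:mult} shows that, outside an event of probability $\delta/6$, the total regret of the greedy episodes is at most
\begin{equation}\label{eq:regret}
C\iota+4\sum_{k\text{ greedy}}\Big(1\wedge\sum_{j\text{ in episode }k}e_j\Big).
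\end{equation}

\subsection{Proof of Theorem \ref{thm:basic}}

Since $M_k,M^*\in\cC_k$, we have $e_j\leq2w_j$. The claim follows from \eqref{eq:regret} and Lemma \ref{lem:runs} with $J=K$. Assumption \ref{ass}(iii) is not used. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Since $\Reg(K)\leq K$, we may assume that $\iota^m\leq K$. Write $a\lessapprox b$ for $a\leq\iota^{Cm}b$, so that $N\lessapprox d^3$. We first reduce the problem to the safe transitions and split their errors into three parts. Two of the parts involve functions with small quadratic variation, so that we can afford the covering number of $\cF$. The third involves only the reference and is handled by Lemmas \ref{lem:transport} and \ref{lem:rank}. Besides $\cE^c$, we exclude the exceptional events of \eqref{eq:regret} and Lemmas \ref{lem:explore} and \ref{lem:transport}. Their total probability is at most $\delta/4+\delta/6+\delta/3+\delta/4=\delta$.

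\medskip
\underline{Step 1} (Reduction to safe transitions) By Lemma \ref{lem:explore}, the number of exploratory episodes is $\lesssim\iota^{12}d^{10}N^6\lessapprox d^{28}$. Each has regret at most one. The same lemma bounds the number of runs in system II by
\begin{equation}\label{eq:JII}
J_{\rm II}\lesssim\iota K/(dN)+\iota .
\end{equation}
On these runs $e_j\leq2w_j^{\rm II}$. By Lemma \ref{lem:runs} and the subadditivity of $t\mapsto1\wedge t$, they contribute $\lessapprox d^2\sqrt{J_{\rm II}}\lessapprox\sqrt K+d^2$ to \eqref{eq:regret}.

By Lemma \ref{lem:rank}, at most $\iota(1+N+\iota^{m+1})$ block, window and rank stacks are used. By Lemma \ref{lem:stack}(i), the number of episodes that are irregular for one of them is $\lessapprox dN$, and each contributes at most a constant. It remains to bound $\sum_je_j$ over the safe transitions of the other ordinary episodes. All sums of errors below are restricted to these transitions.

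The rewards of the $K$ episodes have squares summing to at most $K$. So Lemma \ref{lem:stack}, applied to the block stacks, gives $\sum_j|r_{M_k}(z_j)-r(z_j)|\lessapprox d\sqrt K$, where $k$ denotes the episode of $j$.

Now let $j$ have index $n$ in the window $I=I(j)\subset B_b$, and put $n_I=\min I$. For every $n'\in I$,
\begin{equation}\label{eq:split}
V_n^{M_k}=\Big\{(V_n^{M_k}-V_{n_I}^{M_k})-(U_{n'}^k-U_{n_I}^k)\Big\}+\big(V_{n_I}^{M_k}-U_{n_I}^k\big)+U_{n'}^k .
\end{equation}
Apply $P_{M_k}-P$ at $z_j$ to each of the three terms and take absolute values. Average over $n'\in I$ and sum over $j$. Call the results $S_1$, $S_2$ and $S_3$.

We record a bound on the drift. Let $M\in\{M_k,M_k^\circ\}$ and $n\in B_b$. Let $t$ be a safe transition with index in $B_b$ from an episode $k'<k$. Since $M,M^*\in\cC_k\subset\cC_{k'}$, Lemma \ref{lem:increment} gives
\begin{equation}\label{eq:drift}
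PV_n^M(z_t)-V_n^M(s_t)\leq V_{n+1}^M(s_t)-V_n^M(s_t)+w_t\leq\big(1\wedge 2d\,2^{-b}\big)+w_t .
\end{equation}
By (S2), these widths sum to at most one in each episode.

\medskip
\underline{Step 2} (Differences within a window) Let $f=V_n^M-V_{n_I}^M$ with $M\in\{M_k,M_k^\circ\}$ and $n\in I$. If $|I|=1$, then $f=0$. Otherwise $|I|=2^b/N$, and Lemma \ref{lem:increment} gives $\|f\|_\infty\leq2d/N\leq1$. Let $D$ be the content of the block stack at the start of episode $k$. It consists of at most $K$ stretches, and by \eqref{eq:drift} both terms of $f$ have $a_D\leq(2d+1)K$, in the notation of Lemma \ref{lem:qv}. That lemma yields
\[
Q_D(f)\lesssim K(d/N)^2+(d/N)\,dK+L\lesssim K/d+L .
\]
Both $M_k$ and $M^*$ fit the block stacks, of which there are at most $\iota$. By Lemma \ref{lem:stack},
\[
S_1\lesssim d\iota^3\sqrt{L(K/d+L)}\lessapprox d\sqrt K+d^2 .
\]

\medskip
\underline{Step 3} (Distance from the reference) Let $f=V_{n_I}^{M_k}-U_{n_I}^k$, and let $D$ be the content of the window stack of $I$ at the start of episode $k$. By (S1) and the nesting of the confidence sets, $|f(s_t)|\leq\eta$ for $t\in D$.

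Consider the final state of a stretch of $D$ whose last transition has index $n\geq n_I$. If $n=0$, then $n_I=0$ and $f=0$. If the next transition is safe, then (S1) for that transition gives $|f|\leq\eta$ at this state. Otherwise the episode has an unsafe transition, and its last safe transition has index in $I$. Let $J_I$ be the total number of such episodes, so that $\sum_IJ_I\leq J_{\rm II}$. By \eqref{eq:drift}, both terms of $f$ have $a_D\leq2K$. Hence Lemma \ref{lem:qv} gives $Q_D(f)\lesssim J_I+\eta K+L$. There are at most $\iota N$ windows. By Lemma \ref{lem:stack}, the Cauchy--Schwarz inequality, \eqref{eq:param} and \eqref{eq:JII},
\[
S_2\lesssim d\iota^2\sum_I\sqrt{L(J_I+\eta K+L)}\lessapprox d^{3/2}\Big(\sqrt{NJ_{\rm II}}+N\sqrt{\eta K}+N\sqrt d\Big)\lessapprox d\sqrt K+d^5 .
\]

\medskip
\underline{Step 4} (The reference term) Fix a rank stack and $0\leq\ell\leq\ell_*$. Let $A$ be the set of transitions under consideration that lie in its layer $\ell+1$. Then $|A|\leq2p_\ell$. Let $D^k$ be the content of layer $\ell$ at the start of episode $k$, with $D^k=\emptyset$ if $\ell=0$. For $j\in A$ in episode $k$, put
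\[
\bar Q_j=\frac1{|I(j)|}\sum_{n\in I(j)}Q_{D^k}(U_n^k).
\]
Both $M_k$ and $M^*$ are $\iota$-compatible with these functions. By Lemma \ref{lem:stack}(ii) and Jensen's inequality, $j$ contributes $\lesssim2^{-\ell}\sqrt{\iota(\bar Q_j+\iota)}$ to $S_3$.

Let $\nu^k$ be the sum of the uniform distributions on $I(j)$ over all $j\in A$ in episode $k$. Lemmas \ref{lem:transport} and \ref{lem:rank} give
\[
\sum_{j\in A\text{ in episode }k}\bar Q_j=\sum_n\nu^k(n)Q_{D^k}(U_n^k)\lesssim Rm\Gamma p_\ell+N\iota\,\nu^k(B_b).
\]
The masses $\nu^k(B_b)$ sum to $|A|$. Therefore $\sum_{j\in A}(\bar Q_j+\iota)\lesssim p_\ell(KRm\Gamma+N\iota)$. By the Cauchy--Schwarz inequality, the contribution of $A$ is
\[
\lesssim2^{-\ell}p_\ell\sqrt{\iota(KRm\Gamma+N\iota)}=d\iota^{3/2}\sqrt{KRm\Gamma+N\iota}.
\]
There are at most $\iota\Gamma$ choices of the stack and of $\ell$. Hence
\[
S_3\lessapprox d\sqrt{RK}+d\sqrt N\lessapprox d^{\,1+\frac3{2m}}\sqrt K+d^{5/2}.
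\]
Adding the bounds of the four steps proves the theorem. \qed

\section{Auxiliary lemmas}\label{app:aux}

Whenever Algorithm \ref{alg:main} is concerned, we assume that $\iota^m\leq K$. There are at most $\iota$ blocks, and a stack has at most $\iota$ layers. A \emph{stretch} is a set of consecutive transitions of one episode. An episode is \emph{irregular} for a stack if some $\det\Lambda_\ell$ more than doubles during it, and \emph{regular} otherwise. We write $\xi_j(f)=f(s_j^+)-Pf(z_j)$.

\begin{lemma}\label{lem:stack}
Every stack has the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $|D_\ell|\leq2^\ell d\iota$ for all $\ell$, and hence $\sum_j2^{-\ell(j)}\leq d\iota^2$. At most $d\iota^2$ episodes are irregular.
\item Let $M$ and $\tilde M$ be $u$-compatible with $f\in\cF$ at the start of episode $k$. Let $D_\ell^k$ denote the layers at that time, with $D_0^k=\emptyset$. Suppose that $j$ is stored before episode $k$, or that it is stored during episode $k$ and this episode is regular. Then
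\[
|(P_M-P_{\tilde M})f(z_j)|\lesssim2^{-\ell(j)}\sqrt{u\big(Q_{D^k_{\ell(j)-1}}(f)+u\big)} .
\]
The corresponding bound holds for the rewards.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\ell\leq\ell_*$, each insertion multiplies $\det\Lambda_\ell$ by $1+2^{-\ell}$. The insertions add at most $T$ to the trace, so the determinant grows in total by a factor of at most $(1+2^\ell T)^d\leq(2T)^{2d}$. Hence the layer has at most $2^\ell d\iota$ elements, and its determinant doubles in at most $d\iota$ episodes. The last layer has at most $T\leq2^{\ell_*}$ elements.

(ii) The claim is trivial if $\ell(j)=1$. Otherwise put $\ell=\ell(j)-1$. When $j$ was stored, we had $\|\phi_j\|^2_{\Lambda_\ell^{-1}}\leq2^{-\ell}$. The matrices increase with time. Moreover, $\Lambda\preceq\tilde\Lambda$ and $\det\tilde\Lambda\leq2\det\Lambda$ imply $\tilde\Lambda\preceq2\Lambda$. So $\|\phi_j\|^2_{\Lambda_\ell^{-1}}\leq2^{1-\ell}$ for the matrix at the start of episode $k$. Now use \eqref{eq:compatible} for both models and the Cauchy--Schwarz inequality.
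\end{proof}

We shall use the following independence property of Algorithm \ref{alg:main}. Generate the outcomes of the exploratory episodes from one sequence of independent uniform variables, and those of the ordinary episodes from another. Let $\mathcal H$ be the $\sigma$-field of the first sequence. The test \eqref{eq:test} and the exploratory policies depend only on system I and on the initial states, which are deterministic. By induction on $k$, the type of every episode, the sets $\cC_k$ and the references $M_k^\circ$ are all $\mathcal H$-measurable. \emph{Conditionally on $\mathcal H$, therefore, all the functions $U_n^k$ are fixed, while the ordinary transitions still follow $M^*$.}

\begin{lemma}\label{lem:event}
For either algorithm there is an event $\cE$ of probability at least $1-\delta/4$ on which the following holds at the start of every episode. The model $M^*$ satisfies all the constraints of the algorithm. Moreover, if $D$ is the content of any stack, then
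\begin{equation}\label{eq:mart}
\Big|\sum_{j\in D}\xi_j(f)\Big|+\Big|\sum_{j\in D}f(s_j)\xi_j(f)\Big|\lesssim\sqrt{L(Q_D(f)+L)}\qquad\text{for all }f\in\cF .
\end{equation}
\end{lemma}

\begin{proof}
The stacks, layers and weights of a transition are determined before its outcome is seen. For $M=M^*$, the left side of \eqref{eq:compatible} is at most
\[
\Big\|\sum_{j\in D_\ell}\omega_j^2\phi_j\xi_j(f)\Big\|_{\Lambda_\ell^{-1}}+2^{-\ell/2},
\]
because $|\mu_{M^*}^\top f|\leq\sqrt d$. For fixed $f$, apply Lemma \ref{lem:sn} with $\alpha=2^{-\ell/2}$, $v_j=\omega_j\phi_j$ and $Y_j=\omega_j(f(s_j^+)-f(s_j))$ for $j\in D_\ell$, and with $v_j=0$ and $Y_j=0$ otherwise. For the rewards take $Y_j=\omega_jr_j$. For \eqref{eq:mart} take $Y_j=f(s_j^+)-f(s_j)$ and $Y_j=f(s_j)(f(s_j^+)-f(s_j))$ on $D$.

An element of $\cF$ is a $1$-Lipschitz function of each of eight vectors of norm at most $2\sqrt d$. So $\cF$ has a $T^{-1}$-covering in $\|\cdot\|_\infty$ of size $e^{CL}$. By Lemma \ref{lem:rank} and $\iota^m\leq K$, all the layers that can be used belong to a fixed list of size $e^{C\iota}$. Take a union bound, with $u=CL$ for the covering and $u=C\iota$ for the rewards. Passing from the covering to $\cF$ changes $Q_D(f)$ and the sums in \eqref{eq:mart} by $O(1)$, and the norm in the display by $O(2^{-\ell/2})$. These errors are absorbed by the right sides.

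For the constraints on the rank stacks, condition on $\mathcal H$. They involve at most $K(2H+1)$ fixed functions, so $u=C\iota$ suffices.
\end{proof}

\begin{lemma}\label{lem:qv}
Let $D$ be the content of a stack at the start of an episode, and suppose that it is a disjoint union of at most $J$ stretches. For $V\in\cV$ put $a_D(V)=\sum_{j\in D}(PV(z_j)-V(s_j))_+$. The following hold on $\cE$.
\begin{enumerate}[label=(\roman*)]
\item $Q_D(V)\lesssim J+a_D(V)+L$.
\item If $f=V-\tilde V$ with $V,\tilde V\in\cV$, and $|f(s_j)|\leq\gamma\leq1$ for all $j\in D$, then
\[
Q_D(f)\lesssim\sum_{\rm stretches}f(\text{\rm final state})^2+\gamma\big(J+a_D(V)+a_D(\tilde V)\big)+L .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta(f)=\sum_{j\in D}|Pf(z_j)-f(s_j)|$. We have
\[
(f(s_j^+)-f(s_j))^2=f(s_j^+)^2-f(s_j)^2-2f(s_j)\big(Pf(z_j)-f(s_j)\big)-2f(s_j)\xi_j(f).
\]
Sum over $D$. By \eqref{eq:mart}, the last terms contribute at most $Q_D(f)/2+CL$. Therefore
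\begin{equation}\label{eq:qv}
Q_D(f)\lesssim\sum_{\rm stretches}f(\text{final state})^2+\max_{j\in D}|f(s_j)|\,\Delta(f)+L .
\end{equation}
Since $|t|=2t_+-t$, telescoping and \eqref{eq:mart} also give
\[
\Delta(V)=2a_D(V)-\sum_{j\in D}\big(V(s_j^+)-V(s_j)\big)+\sum_{j\in D}\xi_j(V)\leq2a_D(V)+J+C\sqrt{L(Q_D(V)+L)} .
\]
Inserting this into \eqref{eq:qv} for $f=V$ proves (i). It follows that $\Delta(V)\lesssim J+a_D(V)+L$. Now (ii) follows from \eqref{eq:qv} and $\Delta(f)\leq\Delta(V)+\Delta(\tilde V)$.
\end{proof}

\begin{lemma}\label{lem:runs}
Consider a run system of either algorithm, and let $J$ be the total number of runs that it receives. On $\cE$, its widths satisfy
\[
\sum_{\rm runs}\Big(1\wedge\sum_{j\in{\rm run}}w_j\Big)\lesssim\iota^6d^2\sqrt J .
\]
\end{lemma}

\begin{proof}
Let $D$ be the content of the stack of block $b$ at the start of episode $k$. It consists of at most $J$ stretches, each of length at most $2^b$. Let $f=W_n^M[y,g]$ with $M\in\cC_k$ and $n\geq2^b-1$. Lemma \ref{lem:increment} gives $P_Mf(z_j)-f(s_j)\leq2d\,2^{-b}$. By Lemma \ref{lem:stack} for the pair $M,M^*$,
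\[
a_D(f)\leq2dJ+\sum_{j\in D}|(P-P_M)f(z_j)|\leq2dJ+Cd\iota^2\sqrt{L(Q_D(f)+L)} .
\]
Together with Lemma \ref{lem:qv}(i), this yields $Q_D(f)+L\lesssim dJ+d^2\iota^4L$. Also $\sum_{j\in D}r_j^2\leq J$. If episode $k$ is regular for all stacks of the system, Lemma \ref{lem:stack}(ii) now shows that the transitions stored during it satisfy
\[
w_j\lesssim2^{-\ell(j)}\sqrt{L(dJ+d^2\iota^4L)} .
\]
By Lemma \ref{lem:stack}(i), these bounds sum to $\lesssim\iota^6(d^2\sqrt J+d^3)$. The other episodes contain at most $2d\iota^3$ runs. This proves the claim if $J\geq d^2$. If $J<d^2$, the sum is at most $J\leq d\sqrt J$.
\end{proof}

\begin{lemma}\label{lem:explore}
Let $J_{\rm I}$ be the number of exploratory episodes of Algorithm \ref{alg:main}, and let $J_{\rm II}$ be the number of runs in system II. On $\cE$, outside an event of probability $\delta/3$,
\[
J_{\rm I}\lesssim\iota^{12}d^4/\varepsilon^2\qquad\text{and}\qquad J_{\rm II}\lesssim\iota K/(dN)+\iota .
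\]
\end{lemma}

\begin{proof}
Expectations in this proof are conditional on the episodes before $k$, and we suppose that $M^*\in\cC_k$.

\underline{Step 1} (Exploratory episodes) Let $X_1$ and $X_2$ be the values of $1\wedge\sum_jw_j$ for the two runs of an exploratory episode. Let $\bar s$ be the state at which the first run stops. A transition $j$ of the first run with index $n$ satisfies
\[
W_{n+1}^M[0,g](s_j)\leq w_j+PW_n^M[0,g](z_j).
\]
So \eqref{eq:test} and Lemma \ref{lem:clip} give $\varepsilon<\E g(\bar s)+2\E X_1$. The indices of the second run lie in blocks $b'\leq b$, and $y\in\cY_{k,b}\subset\cY_{k,b'}$. On that run we thus have $|\phi_j^\top y|\leq w_j$ and
\[
W_{n+1}^M[y,0](s_j)\leq2w_j+PW_n^M[y,0](z_j).
\]
Lemma \ref{lem:clip} gives $\E g(\bar s)\leq4\E X_2$. Hence $\E(X_1+X_2)\geq\varepsilon/4$. By \eqref{eq:mult} and Lemma \ref{lem:runs}, $\varepsilon J_{\rm I}\lesssim\iota^6d^2\sqrt{J_{\rm I}}+\iota$, which proves the first bound.

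\underline{Step 2} (Widths in ordinary episodes) Let episode $k$ be ordinary. Consider any policy started at $x_k$, and any run whose starting time and length are chosen from the observed history. The run is allowed never to start, in which case sums over it are zero. We claim that
\begin{equation}\label{eq:cover}
\E\Big[1\wedge\sum_{j\in{\rm run}}w_j\Big]\leq2d\iota\varepsilon .
\end{equation}
Fix $b$ and $y\in\cY_{k,b}$, and put $g=W_{2^b}^{M^*}[y,0]$. The part of the run with indices in $B_b$ has at most $2^b$ transitions. If it is not empty, it begins at a stopping time at which at least $2^b$ transitions remain. By induction in \eqref{eq:W}, the conditional expectation of $1\wedge\sum_j|\phi_j^\top y|$ over this part is at most the value of $g$ at its first state. Under any policy, $W^{M^*}_{H-2^b-t}[0,g]$ evaluated at the state after $t$ steps is a supermartingale that dominates $g$. By optional stopping, the expectation of $1\wedge\sum_j|\phi_j^\top y|$ over this part is at most $W^{M^*}_{H-2^b}[0,g](x_k)$. This is at most $\varepsilon$, because \eqref{eq:test} fails.

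By Lemma \ref{lem:spanner}, there are $y_1,\dots,y_d\in\cY_{k,b}$ such that $w_j\leq2\sum_i|\phi_j^\top y_i|$ for all transitions with index in $B_b$. Summing over $i$ and $b$ proves \eqref{eq:cover}.

\underline{Step 3} (Unsafe transitions) Apply \eqref{eq:cover} to the whole episode. It shows that (S2) fails with probability at most $2d\iota\varepsilon$.

Suppose that (S1) first fails at the state $s$. Then there are $M\in\cC_k$ and $n'$, not exceeding the number of remaining transitions, such that $F_{n'}(s)>\eta/2$, where $F_n=|V_n^M-V_n^{M^*}|$. For $n\in B_b$ and every state $\tilde s$,
\[
F_{n+1}(\tilde s)\leq\max_a\Big\{2\sup_{y\in\cY_{k,b}}|\phi(\tilde s,a)^\top y|+PF_n(\tilde s,a)\Big\},\qquad F_0=0 .
\]
Consider the policy that follows $\pi_k$ until this failure and then makes a run of length $n'$ with the maximizing actions. Lemma \ref{lem:clip} and \eqref{eq:cover} give $(\eta/2)\Prob(\text{(S1) fails})\leq8d\iota\varepsilon$. An ordinary episode therefore has an unsafe transition with probability at most $18d\iota\varepsilon/\eta=18\iota/(dN)$. The second bound follows from \eqref{eq:mult}.
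\end{proof}

The next lemma is the main new estimate. The first term of its bound has no factor $d$ of the kind that appears in the proof of Lemma \ref{lem:runs}. The reason is that the drifts of the functions $U_n^k$ telescope when they are summed over $n$.

\begin{lemma}\label{lem:transport}
On $\cE$, outside an event of probability $\delta/4$, the following holds for all choices of $k$, $D$ and $\nu$. Let $D$ be the content of a layer of a rank stack of block $b$ at the start of an ordinary episode $k$. Let $\nu$ be a measure on $B_b$ that is uniform on each window and gives each window a mass in $\{0,\dots,H\}$. Let $q_i$ be the number of level-$i$ nodes that meet $D$, and let $\kappa_i$ be the largest $\nu$-mass of a level-$i$ interval. Then
\[
\sum_{n\in B_b}\nu(n)Q_D(U_n^k)\lesssim R\sum_{i=0}^mq_i\kappa_i+N\iota\,\nu(B_b).
\]
\end{lemma}

\begin{proof}
Write $U_n=U_n^k$, and assume that $\kappa_0=\nu(B_b)>0$. Let $\nu_i$ be obtained by spreading the $\nu$-mass of each level-$i$ interval uniformly over that interval. Thus $\nu_m=\nu$ and $\nu_i(n)\leq\kappa_i/h_i$.

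In each of the $q_0$ episodes that meet $D$, take the stretch from the first transition of $D$ to the last safe transition with index in $B_b$. Let $\bar D$ be the union of these stretches. For $t\in\bar D$, let $i(t)$ be the largest $i$ such that the level-$i$ node of $t$ contains an element of $D$ that is not later than $t$. This level is known before the outcome of $t$, and it equals $m$ for $t\in D$. Hence the quantity to be bounded is at most
\[
\Xi:=\sum_{t\in\bar D}\sum_{n\in B_b}\nu_{i(t)}(n)\big(U_n(s_t^+)-U_n(s_t)\big)^2 .
\]
Put $G_n=(1-U_n)^2$. The square in the last display equals
\[
\big\{G_n(s_t^+)-G_n(s_t)\big\}+2(1-U_n(s_t))\big(PU_n(z_t)-U_n(s_t)\big)+2(1-U_n(s_t))\xi_t(U_n).
\]
Write $\Xi=\Xi_1+\Xi_2+\Xi_3$ accordingly.

\underline{Step 1} (Changes of level) Summation by parts along each stretch gives
\[
\Xi_1\leq q_0\kappa_0+\sum_t\sum_{n\in B_b}\big(\nu_{i(t-1)}(n)-\nu_{i(t)}(n)\big)G_n(s_t),
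\]
where $t-1$ and $t$ range over neighbors in a stretch. Suppose that the two levels differ, and let $i$ be the smaller one. The two measures give the same mass, at most $\kappa_i$, to each level-$i$ interval. The function $n\mapsto G_n(s_t)$ is monotone with values in $[0,1]$, so its oscillations over these intervals sum to at most one. Hence the inner sum is at most $\kappa_i$.

If the level rises from $i$, then $t$ is the first element of $D$ in its level-$(i+1)$ node. If the level falls to $i$, then $t-1$ is the last transition of a level-$(i+1)$ node that meets $D$. So there are at most $2q_{i+1}\leq2Rq_i$ changes whose smaller level is $i$. We conclude that $\Xi_1\lesssim R\sum_iq_i\kappa_i$.

\underline{Step 2} (Drift) For $n\in B_b$ and $t\in\bar D$, \eqref{eq:drift} gives $PU_n(z_t)-U_n(s_t)\leq U_{n+1}(s_t)-U_n(s_t)+w_t$. The increments on the right are nonnegative, and their sum over $n$ is at most one. Therefore
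\[
\Xi_2\leq2\sum_{t\in\bar D}\Big(\frac{\kappa_{i(t)}}{h_{i(t)}}+\kappa_0w_t\Big)\leq2\sum_{i=0}^mq_i\kappa_i+2q_0\kappa_0 .
\]
Here we used (S2) and the fact that at most $q_ih_i$ transitions have $i(t)=i$.

\underline{Step 3} (Martingale term) Condition on $\mathcal H$. Apply Lemma \ref{lem:sn} to
\[
Y_t=\mathbf 1_{\{t\in\bar D\}}\,\kappa_0^{-1}\sum_{n\in B_b}\nu_{i(t)}(n)(1-U_n(s_t))\big(U_n(s_t^+)-U_n(s_t)\big).
\]
We have $|Y_t|\leq1$, and Jensen's inequality gives $\sum_tY_t^2\leq\Xi/\kappa_0$. There are at most $(H+1)^Ne^{C\iota}$ choices of $\nu$, $k$ and the layer. Taking $u=CN\iota$, we obtain for all of them at once
\[
|\Xi_3|\leq C\kappa_0\sqrt{u(\Xi/\kappa_0+u)}\leq\Xi/2+C\kappa_0N\iota
\]
with probability at least $1-\delta/4$. Moving $\Xi/2$ to the left side completes the proof.
\end{proof}

\begin{lemma}\label{lem:rank}
No rank ever exceeds $\log_2T$. Fix a rank stack and $1\leq\ell\leq\ell_*$. Let $q_i$ be the number of level-$i$ nodes that ever meet layer $\ell$. Let $\kappa_i$ be the largest number of transitions that a level-$i$ node ever has in layer $\ell+1$. Then $q_i\kappa_i\leq5\Gamma p_\ell$.
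\end{lemma}

\begin{proof}
The argument is deterministic. Fix a block, and follow the process up to and including the first time, if any, at which a rank exceeds $\log_2T$. By then at most $\iota^{m+1}$ rank stacks of the block have been used, with at most $\Gamma$ layers in all.

A node leaves rank $c$ only by meeting the condition \eqref{eq:quota} in one of these layers. Nodes of the same level have no transition in common. By Lemma \ref{lem:stack}(i), a layer numbered $\ell'$ therefore causes at most $p_{\ell'}/\kappa(c,\ell')\leq T2^{-c}/(2\Gamma)$ level-$i$ nodes to leave rank $c$. Hence at most $T2^{-c-1}$ level-$i$ nodes reach rank $c+1$. This number is less than one if $c+1>\log_2T$, which proves the first claim.

There are at most $T$ level-$i$ nodes in the block. So for every $c\geq0$, at most $T2^{-c}$ of them ever have rank $c$. For the stack with ranks $(c_0,\dots,c_m)$ this gives $q_i\leq p_\ell\wedge T2^{-c_i}$. A node whose rank has been raised never uses this stack again, so
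\[
\kappa_i\leq\kappa(c_i,\ell+1)\leq1+4\Gamma p_\ell2^{c_i}/T .
\]
Multiplying the two bounds gives $q_i\kappa_i\leq p_\ell+4\Gamma p_\ell$.
\end{proof}

\section{Proofs for Section \ref{sec:minimax}}\label{app:minimax}

\subsection{Proof of Proposition \ref{prop:lower}}

Let $\mathcal S=\{x,o\}$, $\mathcal A=\{-1,1\}^{d-2}$ and $x_k=x$. Put $\phi(x,a)=(1,a/\sqrt{d-2},0)/\sqrt2$ and $\phi(o,a)=(0,\dots,0,1)$. Every transition leads to $o$, so $\mu^\top f=f(o)(\sqrt2,0,\dots,0,1)$. Let $\Delta=1/(8\sqrt K)$. For $\sigma\in\mathcal A$, take $\theta=\sqrt2(1/2,\Delta\sqrt{d-2}\,\sigma,0)$ and Bernoulli rewards. The mean reward is zero at $o$, and at $x$ it is $1/2+\Delta\sigma^\top a\in[3/8,5/8]$. Assumption \ref{ass} holds.

The regret of an episode is $2\Delta$ times the number of coordinates in which its first action differs from $\sigma$. If two values of $\sigma$ differ in one coordinate, the Kullback--Leibler divergence between the laws of all observations is at most $K(2\Delta)^2\cdot64/15=4/15$. By Pinsker's inequality, their total variation distance is at most $1/2$. For uniform $\sigma$, each coordinate of each first action is thus wrong with probability at least $1/4$. The expected regret is at least $2\Delta K(d-2)/4=(d-2)\sqrt K/16$. \qed

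\subsection{Proof of Theorem \ref{thm:exponent}}

For $\beta>1$, apply Theorem \ref{thm:main} with $\delta=1/(2K)$ and $3/(2m)\leq\beta-1$. The failure event adds at most $1/2$ to the expected regret. If some $\beta<1$ were a horizon-free exponent, then taking $H=1$, $K=\lceil d^{2C_\beta}\rceil$ and $d\to\infty$ would contradict Proposition \ref{prop:lower}. \qed

\section{Technical tools}\label{app:tools}

\begin{lemma}[Lemma E.3 in \citealp{KFK22}]\label{lem:kfk}
Let $\{\zeta_j\}$ be square-integrable martingale differences for a filtration $\{\cG_j\}$, and put $A_n=\sum_{j\leq n}(\zeta_j^2+\E[\zeta_j^2\mid\cG_{j-1}])$. Then $\E\exp(\lambda\sum_{j\leq n}\zeta_j-\lambda^2A_n/2)\leq1$ for all $n$ and all $\lambda\in\mathbb R$.
\end{lemma}

\cite{KFK22} derive this from a result of \cite{BJY86}. The vector part of the next lemma is a variant of Theorem 2.1 in \cite{ZHZZG23} with an observable normalizer. It has a short proof from Lemma \ref{lem:kfk}.

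\begin{lemma}\label{lem:sn}
Let $Y_1,\dots,Y_T$ be adapted to $\{\cG_j\}$ with $|Y_j|\leq2$. Put $\zeta_j=Y_j-\E[Y_j\mid\cG_{j-1}]$ and $Q_n=\sum_{j\leq n}Y_j^2$. Let $v_j\in\mathbb R^d$ be predictable, let $\Sigma_0$ be a fixed positive definite matrix, and put $\Sigma_n=\Sigma_0+\sum_{j\leq n}v_jv_j^\top$. Suppose that $\|v_j\|_{\Sigma_{j-1}^{-1}}\leq\alpha$ for a constant $\alpha>0$. For $u\geq1$, with probability at least $1-20T^2e^{-u}$,
\[
\Big|\sum_{j\leq n}\zeta_j\Big|+\frac1\alpha\Big\|\sum_{j\leq n}v_j\zeta_j\Big\|_{\Sigma_n^{-1}}\lesssim\sqrt{u(Q_n+u)}\qquad\text{for all }n\leq T.
\]
In particular, if $0\leq Y_j\leq1$, then with probability at least $1-\delta/6$,
\begin{equation}\label{eq:mult}
\sum_j\E[Y_j\mid\cG_{j-1}]\leq2\sum_jY_j+C\iota\quad\text{and}\quad\sum_jY_j\leq2\sum_j\E[Y_j\mid\cG_{j-1}]+C\iota .
\end{equation}
\end{lemma}

\begin{proof}
Put $S_n=\sum_{j\leq n}v_j\zeta_j$. For $\lambda>0$ let $Z_n=(\alpha^2/\lambda^2+\|S_n\|^2_{\Sigma_n^{-1}})^{1/2}$. Since $\Sigma_j\succeq\Sigma_{j-1}$,
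\[
Z_j^2-Z_{j-1}^2\leq2\zeta_jv_j^\top\Sigma_{j-1}^{-1}S_{j-1}+\alpha^2\zeta_j^2 .
\]
The square root is concave and $Z_{j-1}\geq\alpha/\lambda$. Hence $Z_j-Z_{j-1}\leq\alpha g_j\zeta_j+\alpha\lambda\zeta_j^2/2$, where $g_j=v_j^\top\Sigma_{j-1}^{-1}S_{j-1}/(\alpha Z_{j-1})$ is predictable and $|g_j|\leq1$.

By Lemma \ref{lem:kfk} and Markov's inequality, each of $\sum_{j\leq n}g_j\zeta_j$ and $\pm\sum_{j\leq n}\zeta_j$ exceeds $\lambda A_n/2+u/\lambda$ with probability at most $e^{-u}$. When none of them does, both $|\sum_{j\leq n}\zeta_j|$ and $Z_n/\alpha$ are at most $\lambda A_n+(1+u)/\lambda$. Take a union bound over $n\leq T$ and $1/\lambda\in\{1,\dots,6T\}$. Since $A_n\leq20T$, we may then choose $1/\lambda=1+\lfloor\sqrt{A_n/u}\rfloor$. This gives the bound $C(\sqrt{uA_n}+u)$.

It remains to compare $A_n$ with $Q_n$. We have $A_n\leq2Q_n+3\sum_{j\leq n}\E[Y_j^2\mid\cG_{j-1}]$. For a random variable $X\in[0,1]$ we have $\E e^{-X}\leq e^{-\E X/2}$. Applying this conditionally to $X=Y_j^2/4$ shows that $\sum_{j\leq n}\E[Y_j^2\mid\cG_{j-1}]\leq2Q_n+8u$ for all $n\leq T$, except with probability $Te^{-u}$. This proves the first claim. For \eqref{eq:mult}, take $v_j=0$ and $u=C\iota$, and use $Q_T\leq\sum_jY_j$.
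\end{proof}

\begin{lemma}\label{lem:clip}
Let $F_t\in[0,1]$, $\rho_t\geq0$ and $e_t\geq0$ be bounded processes adapted to $\{\cG_t\}_{t\geq0}$, and let $\sigma$ be a bounded stopping time. If $F_t\leq\rho_t+e_t+\E[F_{t+1}\mid\cG_t]$ on $\{t<\sigma\}$, then
\[
\E F_0\leq\E\Big[\sum_{t<\sigma}\rho_t+F_\sigma\Big]+2\E\Big[1\wedge\sum_{t<\sigma}e_t\Big].
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first $t<\sigma$ with $e_0+\dots+e_t>1$, and let $\tau=\sigma$ if there is none. Optional stopping gives $\E F_0\leq\E[\sum_{t<\tau}(\rho_t+e_t)+F_\tau]$. We have $F_\tau\leq F_\sigma+\mathbf 1_{\{\tau<\sigma\}}$. Both $\sum_{t<\tau}e_t$ and $\mathbf 1_{\{\tau<\sigma\}}$ are at most $1\wedge\sum_{t<\sigma}e_t$.
\end{proof}

\begin{lemma}[Barycentric spanners; \citealp{AK08}]\label{lem:spanner}
A nonempty bounded set in $\mathbb R^d$ contains points $y_1,\dots,y_d$ such that each of its elements is a linear combination of them with coefficients in $[-2,2]$. For a finite set, the coefficients can be taken in $[-1,1]$.
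\end{lemma}

\begin{proof}
Choose from the set a basis of its span whose absolute determinant is at least half of the supremum, or maximal in the finite case. Then apply Cramer's rule.
\end{proof}

The last lemma is the increment bound of \cite{ZLCD24}, extended to the recursion \eqref{eq:W}.

\begin{lemma}\label{lem:increment}
Every sequence $W_n=W_n^M[y,g]$ satisfies $P_MW_n(s,a)\leq W_{n+1}(s)$ for all $(s,a)$, and $0\leq W_{n+1}-W_n\leq2d/(n+1)$.
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{eq:W}. The sequence is nondecreasing because $W_1\geq W_0$ and the recursion is monotone. Put $\Delta_n=\|W_{n+1}-W_n\|_\infty$. Then
\[
\Delta_{n+1}\leq\max_zP_M(W_{n+1}-W_n)(z)\leq\Delta_n .
\]
The function $P_M(W_{n+1}-W_n)$ is nonnegative and linear in $\phi$. By Lemma \ref{lem:spanner}, there are pairs $z^1,\dots,z^d$, not depending on $n$, such that its maximum is at most $\sum_iP_M(W_{n+1}-W_n)(z^i)$. Summing over $n$ gives $\sum_{n\geq0}\Delta_n\leq1+d$. Since $\Delta_n$ is nonincreasing, $(n+1)\Delta_n\leq2d$.
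\end{proof}

\end{document}
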